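\documentclass[aps, prd, onecolumn, nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Brane-world extra dimensions from the amplitude and phase of GW170817}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If our Universe is a brane in a five-dimensional Anti-de Sitter (AdS$_5$) bulk, the extra dimension affects both the propagation and the generation of gravitational waves (GWs). The time-lag between GW170817 and its electromagnetic (EM) counterpart probes the former, and limits the AdS$_5$ radius to $\ell\lesssim0.535\,$Mpc at $68\%$ confidence level (C.L.). We study the latter. We first derive an inequality between the GW and EM distances of a slowly moving binary, without expanding in $\ell$. For GW170817 it gives $\ell\lesssim240\,$km. We then extend the ${\cal O}(\ell^2)$ inspiral phase, so far known at second post-Newtonian (2PN) order, through 3.5PN order. The result includes the nonlinear response of the bulk and the emission of Kaluza-Klein gravitons, and needs no ansatz for the bulk Weyl tensor or the stellar interior. For $\ell$ small compared with the orbital separation, a Gaussian approximation to the published 2PN posterior gives $\ell\lesssim3.6\,$km at $68\%$~C.L. and $\ell\lesssim4.9\,$km at $90\%$~C.L. This improves the time-lag limit by eighteen orders of magnitude, although laboratory limits remain far stronger.
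\end{abstract}
\maketitle

\section{Introduction}

The neutron star merger GW170817~\cite{GW} was followed for thousands of GW cycles, and its EM counterpart~\cite{GRB} led to the identification of the host galaxy, NGC 4993. Three properties of the signal can therefore be compared with theory: its arrival time, its absolute amplitude, and its phase.

Each of them is sensitive to extra dimensions. In the single-brane model of Randall and Sundrum~\cite{RS}, matter lives on a brane of tension $\sigma=3/(4\pi\ell^2)$ in an AdS$_5$ bulk of curvature radius $\ell$ (we set $G=c=1$). When the brane expands, bulk null geodesics can outrun light on the brane~\cite{CF,CL}. Visinelli, Bolis and Vagnozzi~\cite{VBV} found that a source at distance $d$ and redshift $z\ll1$ shows a time-lag
\be
\delta t=\frac{3\ell^2\Omega_m^2z^4}{32\,d},
\label{eq:lag}
\ee
with $\Omega_m$ the matter density parameter. They inferred $\ell<0.535\,$Mpc at $68\%$~C.L.

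Several stronger limits have appeared since. The shadow of M87* was used to obtain $\ell\lesssim170\,$AU~\cite{M87}. Chakravarti {\it et al.}~\cite{Chak} bounded $\sigma$ through the tidal deformability of GW170817. Their result corresponds to $\ell\lesssim8.5\,$km (see Sec.~\ref{sec:results} for the conversion), and assumes that the bulk Weyl tensor vanishes inside the stars. A recent fit with a different ansatz returns a posterior for $\sigma$ that stays close to its prior~\cite{Santos}. Forecasts at the micron level~\cite{McW,YTT} rest on the conjecture that large static black holes cannot exist on the brane, but such solutions were later constructed~\cite{FW}.

The bulk also corrects the Newtonian potential by a factor $1+2\ell^2/3r^2$~\cite{GT}. Inoue and Tanaka~\cite{IT} noted that this shifts the inspiral phase at 2PN order, and the effect was revisited in Refs.~\cite{McW,Torri}. These treatments use the static, linearized potential. In the most recent one~\cite{Torri}, the emission of Kaluza-Klein (KK) gravitons is treated only parametrically. Radiation from linearized sources on the brane was studied in Refs.~\cite{Kino,Du}, and second-order static fields in Refs.~\cite{GR2,KT}. To our knowledge, the phase has not been computed beyond its leading term.

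In this article we obtain two new results. The first is a lower bound on the ratio of the GW distance to the true distance, which holds for any ratio of $\ell$ to the orbital separation. It uses the standard-siren idea~\cite{Schutz}, like the test of Ref.~\cite{Pardo}, but the effect arises at the source and not through leakage along the way. The second is the complete ${\cal O}(\ell^2)$ phase of a nonspinning circular binary through 3.5PN order. We combine both with published measurements of GW170817.

We derive the amplitude in Sec.~\ref{sec:amp} and the phase in Sec.~\ref{sec:phase}. Section~\ref{sec:analysis} describes the observational input, Sec.~\ref{sec:results} gives the limits, and Sec.~\ref{sec:conclusions} concludes. The Appendix solves the bulk equations to second order.

\section{Computing the amplitude}
\label{sec:amp}

As in Ref.~\cite{VBV}, we take an empty bulk with no bulk black hole. On each side of the $Z_2$-symmetric brane,
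\be
ds^2=\frac{\ell^2}{Z^2}\left(dZ^2+g_{\mu\nu}dx^\mu dx^\nu\right),\qquad Z\geq\ell .
\label{eq:bulk}
\ee
Linearized gravity on a flat brane consists of General Relativity (GR), carried by the zero mode, and a continuum of massive gravitons~\cite{GT,CR}. For a conserved source, the continuum adds to the action the term
\be
S_{\rm KK}=4\pi\int_0^\infty\! dm\,\rho(m)\int\! d^4x\sqrt{-g}\left[T^{\mu\nu}\frac{1}{\Delta_L+m^2}T_{\mu\nu}-\frac13\,T\frac{1}{-\Box+m^2}T\right],
\label{eq:SKK}
\ee
where $\Delta_Lh_{\mu\nu}=-\Box h_{\mu\nu}-2R_{\mu\alpha\nu\beta}h^{\alpha\beta}$ and
\be
\rho(m)=\ell\,w(m\ell),\qquad w(t)=\frac{2}{\pi^2t\,[J_1^2(t)+Y_1^2(t)]}.
\ee
The GR term has the same form, with $\rho\to\delta(m)$ and $1/3\to1/2$.

Equation~\eqref{eq:SKK} also holds on any Ricci-flat background $g_{\mu\nu}(x)$. The metric~\eqref{eq:bulk} is then an exact solution~\cite{CHR}, and its transverse-traceless perturbations obey $(\partial_Z^2-3Z^{-1}\partial_Z-\Delta_L)h_{\mu\nu}=0$, so the $Z$-dependence of the modes is unchanged. The source term $\nabla_\mu\nabla_\nu\Box^{-1}T$ due to brane bending remains pure gauge, since $\Delta_L\nabla_\mu\nabla_\nu=-\nabla_\mu\nabla_\nu\Box$ on scalars.

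Nicholson's integral for $J_1^2+Y_1^2$~\cite{Watson} gives
\be
\frac{1}{w(t)}=4\int_0^\infty dy\,K_0(2y)\,H(y/t),\qquad H(y)=\frac{1+2y^2}{\sqrt{1+y^2}}.
\ee
The function $H$ is increasing and $H\leq1+2y$. It follows that
\be
w'(t)>0,\qquad w(t)\geq\frac{t}{2+\pi t}.
\label{eq:w}
\ee
Moreover $w\simeq t/2$ for $t\ll1$, and $w\to1/\pi$ for $t\gg1$.

We describe the stars as point particles in the sense of effective field theory~\cite{GoR}, with gravitational masses $m_1$ and $m_2$. We write $M=m_1+m_2$ and $\mu=\eta M=m_1m_2/M$. Since the model has no massless scalar, the internal structure enters only through couplings to curvature. For a spherical body of size $R_*$, the first of these is linear in the brane Ricci tensor, with a coefficient of order $m_aR_*^2$. It is smaller than the KK interaction by $(R_*/r)^2$, where $r$ is the separation, and we neglect it.

Consider a slow circular orbit of angular frequency $\Omega$. Equation~\eqref{eq:SKK} gives the potential energy
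\be
V=-\frac{m_1m_2}{r}\left[1+\frac43\int_0^\infty dm\,\rho(m)e^{-mr}\right].
\ee
With $\xi=\ell/r$, we define
\be
A=\frac{4\xi}{3}\int_0^\infty\! dt\,w(\xi t)(1+t)e^{-t},\qquad
B=\xi\frac{dA}{d\xi}=\frac{4\xi}{3}\int_0^\infty\! dt\,w(\xi t)\,t^2e^{-t},\qquad s=\frac{B}{1+A}.
\label{eq:AB}
\ee
Kepler's law becomes $\Omega^2r^3=M(1+A)$, so that $d\ln r/d\ln\Omega=-2/(3+s)$. Along the sequence of circular orbits $dE=\Omega\,d(\mu r^2\Omega)$, and hence
\be
\frac{dE}{d\ln\Omega}=-\frac{1-s}{3+s}\,\mu r^2\Omega^2 .
\label{eq:dE}
\ee
The orbit is stable only if $s<1$.

The binary radiates at $\omega=2\Omega$ into all modes with $m<\omega$. In the quadrupole approximation the spatial part of the source is $S^{ij}=\ddot I^{ij}/2$, which is traceless for a circular orbit. For a mode of speed $u=\sqrt{1-m^2/\omega^2}$ and direction $\hat k$, conservation gives $T^{0i}=u\hat k_jS^{ij}$ and $T^{00}=u^2\hat k_i\hat k_jS^{ij}$. The average over directions is
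\be
\left\langle T^*_{\mu\nu}T^{\mu\nu}-\tfrac13|T|^2\right\rangle=\left(1-\tfrac23u^2+\tfrac4{45}u^4\right)S^*_{ij}S_{ij},
\ee
to be compared with $\frac25S^*_{ij}S_{ij}$ in GR. Phase space contributes a further factor $u$. The total power is then ${\cal F}=\frac{32}{5}\Gamma\mu^2r^4\Omega^6$, where
\be
\Gamma=1+\frac52\int_0^\omega dm\,\rho(m)\,u\left(1-\frac23u^2+\frac4{45}u^4\right)
\simeq1+\frac{67}{252}\,\ell^2\omega^2 .
\label{eq:Gamma}
\ee
The last form holds for $\ell\omega\ll1$. In general $\Gamma\geq1$, and rescaling $m$ by $\omega$ shows that $\Gamma$ increases with $\omega$.

Only the zero mode contributes appreciably to the strain at Earth.\footnote{For $\ell\gg r$ the orbital speed obeys $v^2\sim M\ell/r^2$, with $r<1/\Omega$. A stellar-mass binary can therefore emit at $30\,$Hz only if $\ell\lesssim10^7\,$km. The KK modes that stay in phase over a distance $d$ have $m\lesssim\sqrt{\omega/d}$. Since $\rho\leq\ell/\pi$, their share of the strain is at most of order $\ell\sqrt{\omega/d}<10^{-4}$.} It has the GR angular pattern and the amplitude $h=4\mu r^2\Omega^2/d$. We use $\dot E=-{\cal F}$ and Eq.~\eqref{eq:dE} to eliminate $\mu r^2\Omega^2$, and find
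\be
h=\frac{5}{24}\frac{\dot\Omega}{\Omega^3}\frac{1}{d_{\rm GW}},\qquad
\frac{d_{\rm GW}}{d}=\Gamma\,\frac{1+s/3}{1-s}.
\label{eq:siren}
\ee
Here $d_{\rm GW}$ is the distance that an observer using GR infers from the amplitude and the chirp rate. The masses have cancelled.

To bound $s$, note that $(t^2-t-1)e^{-t}=-\frac{d}{dt}[(t^2+t)e^{-t}]$. Integrating $B-A$ by parts and using $w'>0$ gives $A\leq B$, and so $s\geq B/(1+B)$. Next, Eq.~\eqref{eq:w} and Jensen's inequality for the weight $t^3e^{-t}/6$, whose mean is $4$, give
\be
B\geq\frac{4\xi^2}{3}\int_0^\infty\frac{t^3e^{-t}\,dt}{2+\pi\xi t}\geq\frac{4\xi^2}{1+2\pi\xi}.
\label{eq:B}
\ee
Inserting these bounds in Eq.~\eqref{eq:siren}, we arrive at our first result:
\be
\frac{d_{\rm GW}}{d}\;\geq\;1+\frac43B\;\geq\;1+\frac{16}{3}\,\frac{\ell^2}{r\,(r+2\pi\ell)}.
\label{eq:main1}
\ee
This holds at leading order in the orbital speed for every $\ell/r$, and is saturated at order $\ell^2/r^2$. The extra dimension always makes the source look too distant.

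The chirp rate obeys a similar bound. Energy balance gives $\dot\Omega\propto\Omega^{11/3}(1+A)^{2/3}\,d_{\rm GW}/d$. Since $w'>0$ we have $\xi\,dB/d\xi\geq B$, and thus $\xi\,ds/d\xi\geq s(1-s)$. Differentiating, we obtain
\be
\frac{d\ln\dot\Omega}{d\ln\Omega}-\frac{11}{3}\;\geq\;\frac{2}{3+s}\left(\frac{2s}{3}+\frac{4s}{3+s}\right)=\frac{4s(9+s)}{3(3+s)^2}.
\label{eq:index}
\ee
The right-hand side increases with $\ell$ at fixed $M$ and $\Omega$.

\section{Computing the phase}
\label{sec:phase}

We now take $\ell\ll r$, so that $\rho=\ell^2m/2$, and work to first order in $\lambda\equiv2\ell^2/3$. To go one PN order beyond the leading effect we need the two-body Lagrangian, the mass quadrupole, and the KK power. The last is already given by Eq.~\eqref{eq:Gamma}, because $\ell^2\omega^2\sim v^2\ell^2/r^2$. The finite-size term discussed above enters one PN order later.

On a flat background, the integral over $m$ in Eq.~\eqref{eq:SKK} produces the kernel
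\be
\int_0^\infty\! dm\,\frac{\ell^2m}{2}\,\frac{e^{-r\sqrt{m^2-\omega^2}}}{r}=\frac{\ell^2}{2r^3}(1-i\omega r)e^{i\omega r}=\frac{\ell^2}{2}\left[\frac{1}{r^3}+\frac{\omega^2}{2r}+{\cal O}(\omega^3)\right].
\label{eq:kernel}
\ee
The tensor structure and the proper times multiply it by
\be
2\left[(u_1\cdot u_2)^2-\tfrac13\right]\frac{d\tau_1}{dt}\frac{d\tau_2}{dt}=\tfrac43\left[1+v_1^2+v_2^2-3\,\bm v_1\cdot\bm v_2\right]+{\cal O}(v^4).
\ee
Integrating by parts once on each worldline turns $\omega^2/2r$ into $-\frac12v_1^iv_2^j\partial_i\partial_j(1/r)$. With $\bm n=(\bm x_1-\bm x_2)/r$, the correction to the Einstein-Infeld-Hoffmann Lagrangian is therefore
\be
L_\ell=\frac{\lambda m_1m_2}{r^3}\left[1+v_1^2+v_2^2-\frac52\,\bm v_1\cdot\bm v_2-\frac32(\bm n\cdot\bm v_1)(\bm n\cdot\bm v_2)+\beta\,\frac Mr\right].
\label{eq:L}
\ee
The last term is nonlinear and is not contained in Eq.~\eqref{eq:SKK}. It consists of the static interactions proportional to $m_1^2m_2$ and $m_1m_2^2$. These have equal coefficients by symmetry, so the test-mass limit determines $\beta$.

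In the Appendix we show that the field of a mass $M$, at areal radius $R$, has
\be
-g_{tt}=1-\frac{2M}{R}-\frac{2\lambda M}{R^3}+\frac{41}{12}\frac{\lambda M^2}{R^4},\qquad
g^{RR}=1-\frac{2M}{R}-\frac{3\lambda M}{R^3}+\frac{22}{3}\frac{\lambda M^2}{R^4}.
\label{eq:metric}
\ee
For $\bm v_1=0$ the Lagrangian has no $(\bm n\cdot\bm v_2)^2$ term, so $r$ is the isotropic radius. From $d\ln R/d\ln r=\sqrt{g^{RR}}$ we get $R=r+M+\lambda M/2r^2+{\cal O}(M^2)$. Then
\be
1-\sqrt{-g_{tt}}=\frac Mr-\frac{M^2}{2r^2}+\frac{\lambda M}{r^3}-\frac{101}{24}\frac{\lambda M^2}{r^4},
\qquad\hbox{so that}\qquad\beta=-\frac{101}{24}.
\ee

We read the quadrupole from the coupling $-\frac12{\cal E}_{ij}I^{ij}$ to an external tidal field~\cite{GoRo}. At the required order, the ${\cal O}(\lambda)$ part is static. We thus evaluate Eq.~\eqref{eq:SKK} for two bodies at rest in the vacuum metric
\be
ds^2=-(1+2\phi)dt^2+(1-2\phi)d\bm x^2,\qquad\nabla^2\phi=0,
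\ee
to first order in $\phi$. On tensors proportional to $u_\mu u_\nu$, the quadratic form of $\Delta_L$ equals that of $-\Box$ up to ${\cal O}(\phi^2)$. This is because $R_{\mu\alpha\nu\beta}u^\mu u^\alpha u^\nu u^\beta=0$ and $\nabla u={\cal O}(\phi)$. Mixing with the other tensor components also contributes only at ${\cal O}(\phi^2)$. Both terms of Eq.~\eqref{eq:SKK} therefore involve the Green function of $-\nabla^2+m^2(1-2\phi)$.

Let $G_m=e^{-mr}/4\pi r$. The first-order change of this Green function is
\be
2m^2\!\int d^3y\,G_m(\bm x_1-\bm y)\,\phi(\bm y)\,G_m(\bm y-\bm x_2)=\frac{m\,e^{-mr}}{4\pi}\,\bar\phi ,
\ee
where $\bar\phi$ is the average of $\phi$ along the segment joining the bodies. To see this, write each $G_m$ as an integral over heat kernels, with times $t_1$ and $t_2$. Their product is an isotropic Gaussian in $\bm y$, centered at the fraction $t_1/(t_1+t_2)$ of the segment, and this fraction is uniformly distributed. A harmonic function averages to its value at the center. The remaining integral is $-\partial G_m/\partial m^2$.

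Integrating over $m$ and including $d\tau_a=(1+\phi_a)dt$, we find the interaction Lagrangian
\be
U\left(1+\phi_1+\phi_2+2\bar\phi\right),\qquad U=\lambda m_1m_2/r^3 .
\label{eq:tidal}
\ee
We set $\phi=\frac12{\cal E}_{ij}x^ix^j$ and add the standard 1PN quadrupole~\cite{Blanchet}. With $b\neq a$, the result is
\begin{align}
I^{ij}={}&\sum_am_a\left[\left(1+\frac32v_a^2-\frac{m_b}{r}\right)x_a^{\langle ij\rangle}+\frac1{14}\frac{d^2}{dt^2}\left(x_a^2x_a^{\langle ij\rangle}\right)-\frac{20}{21}\frac{d}{dt}\left(v_a^kx_a^{\langle ijk\rangle}\right)\right]\nonumber\\
&-\frac U3\left[5x_1^{\langle ij\rangle}+5x_2^{\langle ij\rangle}+2x_1^{\langle i}x_2^{j\rangle}\right].
\label{eq:I}
\end{align}

This construction passes two checks. Applied to the zero mode, it reproduces the known term $-m_b/r$. Applied to a linear $\phi$, Eq.~\eqref{eq:tidal} contributes $-4U\bm X$ to the mass dipole, where $\bm X=(\bm x_1+\bm x_2)/2$. The acceleration terms of the 1PN dipole, $\sum_am_a[\frac12x_a^2\bm a_a-(\bm x_a\cdot\bm a_a)\bm x_a]$, add $3U\bm X$. The sum $-U\bm X$ is the moment of the interaction energy, as Lorentz invariance requires.

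We now specialize to circular orbits, and set $M=1$ in the intermediate steps. With $v=r\Omega$, the full Lagrangian is
\be
\frac L\mu=\frac{v^2}{2}+\frac{1-3\eta}{8}v^4+\frac1r\left[1+\frac{3+\eta}{2}v^2-\frac1{2r}\right]+\frac{\lambda}{r^3}\left[1+\left(1+\frac\eta2\right)v^2-\frac{101}{24\,r}\right].
\ee
Let $x=(M\Omega)^{2/3}$ and $\epsilon=\lambda x^2/M^2$. The conditions $\partial L/\partial r=0$ and $E=\Omega\,\partial L/\partial\Omega-L$ give
\begin{align}
rx&=1-\left(1-\frac\eta3\right)x+\epsilon\left[1-\left(\frac{25}{9}-\eta\right)x\right],\label{eq:r}\\
E&=-\frac{\mu x}{2}\left\{1-\left(\frac34+\frac{\eta}{12}\right)x-2\epsilon\left[1-\left(\frac{25}{72}+\frac{5\eta}{6}\right)x\right]\right\}.\label{eq:E}
\end{align}
We omit the higher GR terms, which do not affect the ${\cal O}(\epsilon)$ result at this order. The oscillating part of Eq.~\eqref{eq:I} is ${\cal A}$ times that of $\mu r^2n^{\langle ij\rangle}$, where
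\be
{\cal A}=1+\left(\frac32-\frac27-\frac{16}{21}\right)(1-3\eta)v^2-\frac{1-2\eta}{r}-\frac{\lambda}{r^3}\left(\frac53-4\eta\right).
\ee

The zero mode propagates as in GR. We can therefore use the standard Newtonian mass-octupole and current-quadrupole fluxes, and the standard tail factor~\cite{Blanchet}. Adding the KK power, we have
\be
{\cal F}=\frac{32}{5}\mu^2r^4\Omega^6\left[{\cal A}^2+\left(\frac{1367}{1008}+\frac1{36}\right)(1-4\eta)v^2+4\pi x^{3/2}+\frac{67}{42}\lambda\Omega^2\right].
\ee
Corrections to the tail factor, and tails of the KK emission, start at relative order $\epsilon x^{5/2}$. Substituting Eq.~\eqref{eq:r} gives
\be
{\cal F}=\frac{32}{5}\eta^2x^5\left\{1-\left(\frac{1247}{336}+\frac{35\eta}{12}\right)x+4\pi x^{3/2}+\epsilon\left[4-\left(\frac{8627}{504}+\frac{43\eta}{2}\right)x+16\pi x^{3/2}\right]\right\}.
\label{eq:F}
\ee
For $\epsilon=0$, Eqs.~\eqref{eq:E} and~\eqref{eq:F} reduce to the known GR expressions.

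In the stationary phase approximation, the Fourier phase obeys $d^2\Psi/d\Omega^2=2/\dot\Omega=-2(dE/d\Omega)/{\cal F}$. Normalized to its Newtonian value, the right-hand side has the ${\cal O}(\epsilon)$ part
\be
-10\,\epsilon\left[1+\left(\frac{821}{315}+\frac{6\eta}{5}\right)x-4\pi x^{3/2}\right].
\label{eq:chirp}
\ee
On integrating twice, a relative term $x^{j/2}$ acquires the factor $40/[(j-5)(j-8)]$. This yields our second result, with $x=(\pi Mf)^{2/3}$ and $f$ the GW frequency:
\be
\Psi=\Psi_{\rm GR}-\frac{25}{16\,\eta}\,\frac{\ell^2}{M^2}\,x^{-1/2}\left[1-\left(\frac{1642}{315}+\frac{12\eta}{5}\right)x+8\pi x^{3/2}+\dots\right].
\label{eq:main2}
\ee
The first term is the 2PN effect of the static potential, identified in Ref.~\cite{IT}. The 3PN and 3.5PN terms are new. The omitted terms are of relative order $x^2$, $R_*^2/r^2$ and $\ell^2/r^2$, up to logarithms.

\section{Analysis method}
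\label{sec:analysis}

We use published intervals only, and have not refitted the strain data.

For the amplitude test, the LIGO/Virgo analysis gives $d_{\rm GW}=40^{+8}_{-14}\,$Mpc at $90\%$ credibility, from frequencies above $30\,$Hz~\cite{GW}. The distance to NGC 4993 is $42.9\pm3.2\,$Mpc from its recession velocity, the value adopted in Ref.~\cite{VBV}. Surface brightness fluctuations give $40.7\pm2.4\,$Mpc~\cite{Cant}. Either estimate implies $d\gtrsim36\,$Mpc at two standard deviations. Adding the two one-sided tail probabilities, we have
\be
d_{\rm GW}/d\lesssim4/3
\label{eq:ratio}
\ee
with more than $90\%$ confidence. The fitted $1/d_{\rm GW}$ is a positively weighted average over the band. The right-hand side of Eq.~\eqref{eq:main1} increases with frequency, so it is conservative to evaluate it at $30\,$Hz. Since a large $\ell$ would bias the inferred masses, we assume only a slowly moving stellar-mass binary with $M\leq5M_\odot$.

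For the phase test we write $\Psi\supset\frac{3}{128\eta}x^{-5/2}\sum_j\varphi_jx^{j/2}$. Equation~\eqref{eq:main2} shifts the 2PN coefficient by
\be
\Delta\varphi_4=-\frac{200}{3}\frac{\ell^2}{M^2}.
\label{eq:phi4}
\ee
The LIGO/Virgo collaboration measured this coefficient, marginalizing over masses, spins and tidal deformabilities~\cite{TGR}. From the released samples, Silva and Yunes [Eqs.~(32) and (33) of Ref.~\cite{SY}] report $-2.4\leq\frac{3}{20}\Delta\varphi_4\leq44$ at $90\%$ credibility. This is equivalent to\footnote{The mean GR coefficient quoted in Ref.~\cite{SY}, $\frac3{20}\varphi_4\approx12.6$, exceeds the nonspinning equal-mass value $6.9$. Rescaling to the latter would narrow the interval and tighten our limits. We keep the published interval.}
\be
-16\leq\Delta\varphi_4\leq293 .
\label{eq:data}
\ee

That measurement varied one coefficient at a time, so it applies to our model only if the higher terms are small. The new terms allow us to examine this. For GW170817, each of the two corrections in Eq.~\eqref{eq:chirp} reaches $16\%$ at $300\,$Hz. They have opposite signs, however, and the bracket stays between $0.99$ and $1.03$ from $30$ to $300\,$Hz.

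We model the likelihood as the Gaussian whose central $90\%$ interval is Eq.~\eqref{eq:data}. It has mean $139$ and standard deviation $94$. We use a flat prior on $\ell^2\geq0$, which gives weaker limits than the flat prior on $\ell$ of Ref.~\cite{VBV}. The posterior probability that $\ell$ exceeds $\ell_0$ is then
\be
{\rm Pr}(\ell>\ell_0)=\frac{\Phi\!\left[-\left(139+200\,\ell_0^2/3M^2\right)/94\right]}{\Phi(-139/94)},
\label{eq:post}
\ee
where $\Phi$ is the standard normal distribution function. For the total mass we take the high-spin estimate $M=2.82^{+0.47}_{-0.09}\,M_\odot$~\cite{GW}, whose central value is $4.16\,$km.

\section{Results}
\label{sec:results}

Equations~\eqref{eq:main1} and~\eqref{eq:ratio} require $B\leq1/4$ at $30\,$Hz. By Eq.~\eqref{eq:B}, this means $\ell/r\leq0.52$. Since $A\leq B$, Kepler's law gives $r\leq(5M/4\Omega^2)^{1/3}\leq454\,$km. The comparison of the GW and EM distances thus yields
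\be
\ell\lesssim240\,{\rm km}.
\label{eq:lim1}
\ee
No expansion in $\ell$ was made. For such radii the time-lag in Eq.~\eqref{eq:lag} is below $10^{-32}\,$s, so the cosmological shortcut contributes nothing measurable to the observed delay of $1.7\,$s.

From the phase, Eq.~\eqref{eq:post} gives $\ell/M<0.86$, $1.18$ and $1.31$ at $68\%$, $90\%$ and $95\%$~C.L. These correspond to
\be
\ell\lesssim3.6\,{\rm km}\ \ (68\%),\qquad\ell\lesssim4.9\,{\rm km}\ \ (90\%),\qquad\ell\lesssim5.5\,{\rm km}\ \ (95\%).
\label{eq:lim2}
\ee
The $68\%$ limit is smaller than that of Ref.~\cite{VBV} by a factor of about $5\times10^{18}$. The $90\%$ limit is equivalent to $\sigma\gtrsim1.2\times10^{37}\,{\rm erg\,cm^{-3}}$.

The result depends only mildly on our choices. The largest mass in the quoted range raises the $90\%$ limit to $5.7\,$km. Centering the Gaussian on zero, which removes the benefit of the upward fluctuation in the data, raises it to $6.3\,$km. Reading off the lower end of Eq.~\eqref{eq:data} would give $2.0\,$km, but we do not adopt this value, because most of that interval has the sign that the model forbids.

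As for higher orders in $\ell$, Eq.~\eqref{eq:B} shows that at $\ell=4.9\,$km and $100\,$Hz they reduce $B$ by at most $17\%$. This amounts to about $9\%$ in $\ell$. Correlations among the binary parameters could magnify small changes in the shape of the phase, and only a dedicated fit can quantify this.

Equation~\eqref{eq:lim2} assumes $\ell\ll r$, where $r\simeq156\,$km at $100\,$Hz. Radii between a few tens of km and $240\,$km are therefore not covered by the 2PN template. Equation~\eqref{eq:index} shows that the distortion of the chirp cannot disappear in this range. For $M=2.82M_\odot$ and any $\ell\geq30\,$km, the excess logarithmic slope at $100\,$Hz is above $0.07$, compared with $0.009$ at $\ell=4.9\,$km. This strongly disfavors the range, but we assign no confidence level to its exclusion.

Finally, we compare with the tidal limit of Ref.~\cite{Chak}. It is quoted there both as $\sigma>35.1\,{\rm GeV}^4$ and as $\sigma>10^{36.6}\,{\rm erg\,cm^{-3}}$. These two values differ by a factor of about $1800$, and correspond to $\ell<0.2\,$km and $\ell<8.5\,$km. In that analysis the stellar energy density $e$ is replaced by $e(1+e/2\sigma)$, with a similar change in the pressure. For $e\sim10^{36}\,{\rm erg\,cm^{-3}}$, the first value gives a correction of order $10^{-4}$, too small to cause the reported shifts of the mass-radius curves. We therefore take the second value to be the limit that the analysis supports. On this reading, our $90\%$ limit raises the lower bound on $\sigma$ by a factor of three, and it needs neither an equation of state nor an ansatz for the Weyl tensor.

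\section{Conclusions}
\label{sec:conclusions}

A warped extra dimension affects the generation of GWs far more than their arrival time. We have shown that it makes a slowly moving binary appear more distant than it is, by at least the amount in Eq.~\eqref{eq:main1}. We have also obtained the ${\cal O}(\ell^2)$ inspiral phase through 3.5PN order, Eq.~\eqref{eq:main2}, from the five-dimensional field equations.

For GW170817, the amplitude gives $\ell\lesssim240\,$km. Within the regime $\ell\ll r$, the phase gives $\ell\lesssim4.9\,$km at $90\%$~C.L. With Ref.~\cite{Chak} read as above, this is to our knowledge the strongest limit on $\ell$ from GW data. It does not compete with torsion balances~\cite{Adel,Lee}, which reach tens of microns.

The next step is to fit the strain directly with Eq.~\eqref{eq:main2}, matched to the finite-$\ell$ chirp of Sec.~\ref{sec:amp}. This would replace our Gaussian approximation and cover all $\ell$ with a single likelihood. Since the limit scales with $M$, light binaries are the best targets.

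\appendix*
\section{Second-order bulk solution}

Here we derive Eq.~\eqref{eq:metric}. Allow $g_{\mu\nu}$ in Eq.~\eqref{eq:bulk} to depend on $Z$, with the expansion $g=g^{(0)}+Z^2g^{(2)}+Z^4g^{(4)}+\dots$ and $g^{(2)}_{\mu\nu}=-\frac12(R_{\mu\nu}-\frac16R^\alpha{}_\alpha\,g^{(0)}_{\mu\nu})$. Outside matter, the junction condition is $\partial_Zg_{\mu\nu}=0$ at $Z=\ell$. To order $\ell^2$ it reads~\cite{dHSS,FW}
\be
R_{\mu\nu}=4\ell^2g^{(4)}_{\mu\nu}.
\label{eq:junction}
\ee
The tensor $g^{(4)}$ is traceless and conserved. It may be evaluated on the bulk solution whose boundary metric $g^{(0)}$ is Schwarzschild, and we need that solution to order $M^2$.

We use the lapse $N=e^n$ and the radius $S$ of the two-spheres as coordinates:
\be
\frac{ds^2}{\ell^2}=-N^2dt^2+\frac{dn^2}{p^2}+\frac1W\left(dS-\frac{qS}{p}\,dn\right)^2+S^2d\Omega_2^2 .
\ee
Pure AdS$_5$ has $p=q=W=1$, with $N=1/Z$ and $S=R/Z$. Let $D=S\partial_S$. The vectors $e_1=p\,\partial_n+qD$ and $e_2=\sqrt W\partial_S$ are orthonormal, and $\nabla_{e_2}e_1=k\,e_2$ with
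\be
k=q+Dq-\frac qp\,Dp-\frac{e_1W}{2W}.
\ee
The mixed Einstein equation, $\nabla_1\nabla_2N/N+2\nabla_1\nabla_2S/S=0$, sets $k=q+Dq+\frac12Dp$. Equating the two expressions gives the first equation below. The others are the $tt$ Ricci equation, the constraint along $e_1$, and the angular Ricci equation:
\begin{align}
&e_1W+W(1+2q/p)\,Dp=0,\label{eq:e1}\\
&e_1p+p\,(p+k+2q)=4,\label{eq:e2}\\
&k(p+2q)+q(2p+q)+S^{-2}(D+1)(W-1)=6,\label{eq:e3}\\
&e_1q+q\,(p+k+2q)+S^{-2}\left[\tfrac12DW+W-1-W\,Dp/p\right]=4.\label{eq:e4}
\end{align}

By the scaling symmetry of AdS$_5$, the field of a point mass depends only on $S$ and $\zeta=-2MN$. We write $p=1+\zeta p_1+\zeta^2p_2$, and likewise for $q$ and $W$. We require regularity on the axis $S=0$. It is convenient to use $y=1/(1+S^2)$, for which $Dy^j=-2jy^j(1-y)$.

At first order, the equations reduce to
\be
Dp_1+S^2(D+5)p_1=0,\qquad(D+3)q_1=-\left(6+\tfrac32D\right)p_1,\qquad(D+1)W_1=-3Dp_1 .
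\ee
The regular solution is unique up to a normalization, which is fixed below:
\be
p_1=y^{5/2},\qquad q_1=-\tfrac12y^{3/2}(1+3y),\qquad W_1=y^{1/2}(2+y-3y^2).
\ee
At second order, Eqs.~\eqref{eq:e1}--\eqref{eq:e3} become
\begin{align}
(D+2)W_2+3Dp_2&=-y^2+\tfrac{49}{2}y^3-\tfrac{27}{2}y^4-\tfrac{115}{2}y^5+\tfrac{95}{2}y^6,\\
(D+3)q_2+\left(7+\tfrac32D\right)p_2&=-\tfrac52y^4-6y^5+\tfrac{25}{2}y^6,\\
S^{-2}(D+1)W_2-3(D+6)p_2&=\tfrac34y^3+11y^4+\tfrac{71}{4}y^5-\tfrac{95}{2}y^6 .
\end{align}
They have the polynomial solution
\begin{align}
p_2&=\tfrac18y^2+\tfrac{19}{12}y^3-\tfrac{75}{16}y^4+\tfrac13y^5,\\
q_2&=\tfrac18y^2-\tfrac{23}{36}y^3+\tfrac{349}{48}y^4+\tfrac34y^5,\\
W_2&=-\tfrac34y-y^2-\tfrac{111}{8}y^3+\tfrac{95}{8}y^4+\tfrac{15}{4}y^5 .
\end{align}
Substitution shows that Eq.~\eqref{eq:e4}, which we have not used, holds at both orders. Also $W=1$ at $y=1$, so the axis is regular.

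It remains to check the boundary metric. In general $W=|\nabla S|^2-(\nabla S\cdot\nabla n)^2/|\nabla n|^2$, in units of $\ell$. For a Schwarzschild boundary this tends to $(1-3M/R)^2/(1-2M/R)$ as $Z\to0$. In terms of $b=MN/S\to(M/R)\sqrt{1-2M/R}$, the limit is $1-4b-3b^2+{\cal O}(b^3)$. This agrees with the leading terms of $W_1$ and $W_2$.

The second-order solution is unique. A homogeneous solution obeys $D(D+1)p_2+S^2(D+4)(D+6)p_2=0$, and the regular one is ${}_2F_1(2,3;\frac32;-S^2)$. Its $S^{-4}$ tail does not vanish, so adding it would change the coefficient of $b^2$.

To extract $g^{(4)}$, we evaluate $p=|\nabla n|$ in the coordinates of Eq.~\eqref{eq:bulk}. Through order $M^2$,
\be
p=1+\frac{M^2Z^2}{2R^4}-2Z^4g^{(4)t}{}_t+{\cal O}(Z^6).
\ee
We compare this with our solution, using $\zeta\simeq-2M(1-M/R)/Z$ and $y\simeq Z^2/(R^2+Z^2)$. The $Z^2$ terms agree, and the coefficient of $Z^4$ is
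\be
-\frac{2M}{R^5}\left(1-\frac MR\right)+\frac{4M^2}{R^6}\left(\frac{19}{12}-\frac14\right)=-\frac{2M}{R^5}+\frac{22M^2}{3R^6}.
\ee
Equation~\eqref{eq:junction} then gives $R^t{}_t$. Tracelessness and conservation give the other components:
\be
R^t{}_t=\ell^2\left(\frac{4M}{R^5}-\frac{44M^2}{3R^6}\right),\quad
R^R{}_R=\ell^2\left(\frac{2M}{R^5}-\frac{50M^2}{9R^6}\right),\quad
R^\theta{}_\theta=\ell^2\left(-\frac{3M}{R^5}+\frac{91M^2}{9R^6}\right).
\ee
As a check, the $Z^4$ coefficient of $q$ equals $-2g^{(4)\theta}{}_\theta$, and this reproduces the last expression.

Finally, we write the brane metric as $-e^{2\psi}F\,dt^2+dR^2/F+R^2d\Omega_2^2$, with $F=1-2{\cal M}(R)/R$. Since the Ricci scalar vanishes, ${\cal M}'=-\frac12R^2R^t{}_t$ and $\psi'=R\,(R^R{}_R-R^t{}_t)/2F$. Integrating inward from infinity gives
\be
{\cal M}=M+\ell^2\left(\frac{M}{R^2}-\frac{22M^2}{9R^3}\right),\qquad
\psi=\ell^2\left(\frac{M}{3R^3}-\frac{23M^2}{36R^4}\right).
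\ee
With $\ell^2=3\lambda/2$ this is Eq.~\eqref{eq:metric}. The terms linear in $M$ agree with Ref.~\cite{GT}.

\end{document}
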